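\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\qdet}{\mathrm{det}_q}
\newcommand{\inv}{\mathrm{inv}}

\title{\bf Twisted commutators and the covariance\\ of the $q$-wave operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}[t]{4in}\small
ABSTRACT: Shklyarov and Zhang proved that the $l$-th power of the $q$-wave
operator on quantum $n\times n$ matrices intertwines the twisted
$U_q\mathfrak{sl}_{2n}$-actions $\pi_{n-l}$ and $\pi_{n+l}$. Their proof uses
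harmonic analysis on the quantum Shilov boundary. We deduce the theorem from
the Leibniz rule. The one difficult generator acts as a twisted commutator with
the corner entry of the matrix, and multiplication by this entry, on either
side, commutes with the $q$-wave operator up to a power of $q$ and a single
minor. Summing a geometric progression completes the proof.
\end{minipage}\end{center}

\bigskip
\begin{center}\begin{minipage}[t]{4in}\small
\centerline{Table of contents}

1. Introduction

2. Quantum matrices and their symmetries

\hspace{5mm}2.1 The algebra of quantum matrices

\hspace{5mm}2.2 The initial and the twisted actions

3. $q$-Differential operators

\hspace{5mm}3.1 Definitions

\hspace{5mm}3.2 Commutation rules for the derivatives

\hspace{5mm}3.3 The $q$-wave operator and its minors

4. The covariance theorem

\hspace{5mm}4.1 Statement

\hspace{5mm}4.2 The generator $E_n$ as a twisted commutator

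\hspace{5mm}4.3 The $q$-wave operator and multiplication

\hspace{5mm}4.4 Proof of the theorem

References
\end{minipage}\end{center}

\bigskip

\section{Introduction}

The model for this note is the classical case of the unit disk. For
$\lambda\in\mathbb{R}$ the Lie algebra $\mathfrak{sl}_2$ acts on
$\mathbb{C}[z]$ by
$$
\pi_\lambda(F)=\partial,\qquad \pi_\lambda(H)=2z\partial+\lambda,\qquad
\pi_\lambda(E)=-z^2\partial-\lambda z .
$$
Bol's lemma states that $\partial^l$ intertwines $\pi_{1-l}$ and $\pi_{1+l}$.
This is clear for $F$ and $H$. For $E$ the Leibniz rule gives
\begin{equation}\label{disk}
\partial^l\,\pi_\lambda(E)-\pi_{\lambda+2l}(E)\,\partial^l
=-l(\lambda+l-1)\,\partial^{l-1},
\end{equation}
and the right-hand side vanishes at $\lambda=1-l$. On the ball of $n\times n$
matrices the role of $\partial$ is played by
$\Box=\det(\partial/\partial z_a^\alpha)$, and $\Box^l$ intertwines the actions
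$\pi_{n-l}$ and $\pi_{n+l}$ of $\mathfrak{sl}_{2n}$. This and related results
are due to H.~P.~Jakobsen and M.~Vergne \cite{JV}, G.~Shimura \cite{Shi},
J.~Arazy \cite{Ar} and others.

D.~Shklyarov and G.~Zhang \cite[Theorem 4.1]{SZ} proved the same statement for
quantum matrices and the $q$-wave operator $\Box_q$. They turn $\Box_q^l$ into
an integral operator by means of a $q$-Cauchy--Szeg\"o formula. To compute the
kernel they use the decomposition of the polynomial algebra into irreducibles,
an expansion in Schur functions, and a comparison of the $q$-Fock inner product
with the inner product on the quantum Shilov boundary. They then appeal to
invariance theorems for the kernel and for the boundary integral.

Related questions have been studied in the dual language of generalized Verma
modules. Jakobsen \cite{J2} determined when multiplication by the
$q$-determinant factors into first order homomorphisms. A.~Bhattacharjee and
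P.~Somberg \cite{BS} showed, by a computation in $U_q\mathfrak{sl}_4$, that for
$n=2$ the powers of the $q$-determinant give singular vectors. We are not aware
of a proof of the covariance theorem for general $n$ other than the original
one.

Our aim is to prove the theorem in the same way as (\ref{disk}). Only the
generator $E_n$ presents any difficulty. Let $L$ and $R$ be the operators of
left and right multiplication by the corner entry $z_n^n$, and let $C$ be the
complementary minor of the matrix of $q$-derivatives. The proof rests on three
identities:
\begin{gather*}
\pi_\lambda(E_n)=-\frac{q^{1/2}}{1-q^2}\,\bigl(L-q^{2\lambda}RK_n\bigr),\\
\Box_qL=L\,\Box_q+CK_n,\qquad \Box_qR=q^2R\,\Box_q+q^{2-2n}C .
\end{gather*}
Each takes a few lines. Together they give a $q$-analog of (\ref{disk}) for all
$n$, $l$ and $\lambda$, and the theorem is the case $\lambda=n-l$. No inner
product, integral, kernel or decomposition into irreducibles is needed.

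Some of the ingredients are known. For $\lambda=0$ the first identity reflects
the realization of quantum matrices inside the quantized enveloping algebra
\cite{KMT}, where $z_n^n$ corresponds to $E_n$ and $E_n$ acts by the adjoint
action. A description of this generator by left and right multiplications also
appears in \cite{J1}. The relations among the $q$-derivatives and their
$U_q\mathfrak{sl}_n\otimes U_q\mathfrak{sl}_n$-symmetry are due to Shklyarov
\cite{Shk}; we reprove them. Passing from the determinant to its powers by a
telescoping sum is a standard device, used for instance in \cite{BS}. Our
contribution is to compute the two commutators with $\Box_q$ and to observe that
they suffice.

We quote without proof only background material: the existence of the actions
$\pi_\lambda$, the standard differential calculus with its covariance, and the
centrality and invariance of the $q$-determinant. Section 2 and subsection 3.1
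state these facts. The rest of Section 3 derives commutation rules for the
$q$-derivatives, and Section 4 contains the theorem and its proof.

\section{Quantum matrices and their symmetries}

We fix $n\ge1$ and $q\in(0,1)$.

\subsection{The algebra of quantum matrices}

Let $\mathcal{F}$ be the free unital algebra on generators $z_a^\alpha$, with
column index $a$ and row index $\alpha$ running from $1$ to $n$. Let
$\mathcal{I}\subset\mathcal{F}$ be the linear span of the elements
\begin{equation}\label{rel}
\begin{array}{ll}
z_a^\alpha z_b^\beta-q\,z_b^\beta z_a^\alpha
 & (a=b,\ \alpha<\beta\ \text{ or }\ a<b,\ \alpha=\beta),\\[2pt]
z_a^\alpha z_b^\beta-z_b^\beta z_a^\alpha & (a<b,\ \alpha>\beta),\\[2pt]
z_a^\alpha z_b^\beta-z_b^\beta z_a^\alpha-(q-q^{-1})z_a^\beta z_b^\alpha
 & (a<b,\ \alpha<\beta).
\end{array}
\end{equation}
The algebra $A=\mathbb{C}[M_n]_q$ is the quotient of $\mathcal{F}$ by the ideal
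generated by $\mathcal{I}$. The $q$-determinant
$$
\qdet=\sum_{s\in S_n}(-q)^{\inv(s)}z_1^{s(1)}z_2^{s(2)}\cdots z_n^{s(n)},
$$
where $\inv(s)$ is the number of inversions, is central in $A$
\cite[Section 9.2]{KS}. We write $m_a^\alpha$ for the $q$-determinant of the
matrix obtained by deleting column $a$ and row $\alpha$. For $n=1$ this means
$m_1^1=1$.

\subsection{The initial and the twisted actions}

Let $E_j,F_j,K_j^{\pm1}$, $1\le j\le 2n-1$, be the standard generators of
$U_q\mathfrak{sl}_{2n}$. The algebra $A$ is a $U_q\mathfrak{sl}_{2n}$-module
algebra \cite{SV,SSV}. That is, each $K_j$ acts by an automorphism,
$E_j1=F_j1=0$, and
\begin{equation}\label{leib}
\begin{aligned}
E_j(fg)&=(E_jf)\,g+(K_jf)(E_jg),\\
F_j(fg)&=(F_jf)(K_j^{-1}g)+f\,(F_jg).
\end{aligned}
\end{equation}
For $j<n$ the action on the generators is
\begin{equation}\label{levi}
\begin{gathered}
K_jz_a^\alpha=q^{\delta_{a,j}-\delta_{a,j+1}}z_a^\alpha,\\
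E_jz_a^\alpha=q^{-1/2}\delta_{a,j+1}\,z_j^\alpha,\qquad
F_jz_a^\alpha=q^{1/2}\delta_{a,j}\,z_{j+1}^\alpha,
\end{gathered}
\end{equation}
and $K_{2n-j}$, $E_{2n-j}$, $F_{2n-j}$ act by the same formulas on the row
index.\footnote{These are the conventions of \cite{SSV}, from which \cite{SZ}
takes the action.} The remaining generators act by
\begin{equation}\label{noncompact}
\begin{gathered}
K_nz_a^\alpha=q^{\delta_{a,n}+\delta_{\alpha,n}}z_a^\alpha,\qquad
F_nz_a^\alpha=q^{1/2}\delta_{a,n}\delta_{\alpha,n},\\
E_nz_a^\alpha=-q^{1/2}\begin{cases}
q^{-1}z_a^nz_n^\alpha, & a<n\text{ and }\alpha<n,\\
z_n^nz_a^\alpha, & \text{otherwise}.\end{cases}
\end{gathered}
\end{equation}
The same formulas define operators on $\mathcal{F}$. For $j\ne n$ these
operators preserve the degree and descend to $A$, so they preserve
$\mathcal{I}$.

The $q$-determinant is invariant under both copies of quantum $SL_n$
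\cite[Section 9.2]{KS}. Together with (\ref{noncompact}) this gives, in $A$,
\begin{equation}\label{detinv}
\begin{gathered}
E_j\qdet=F_j\qdet=0,\quad K_j\qdet=\qdet\quad(j\ne n),\\
K_n\qdet=q^2\qdet .
\end{gathered}
\end{equation}

For $\lambda\in\mathbb{R}$ the twisted action $\pi_\lambda$ of
$U_q\mathfrak{sl}_{2n}$ on $A$ (see \cite[Section 2.3]{SZ}) agrees with the
initial one on the generators with $j\ne n$, while
\begin{equation}\label{twist}
\begin{gathered}
\pi_\lambda(K_n^{\pm1})=q^{\pm\lambda}K_n^{\pm1},\qquad
\pi_\lambda(F_n)=q^{-\lambda}F_n,\\
\pi_\lambda(E_n)f=E_nf-q^{1/2}\,\frac{1-q^{2\lambda}}{1-q^2}\,(K_nf)\,z_n^n .
\end{gathered}
\end{equation}
The symbols $E_j,F_j,K_j$ on their own always refer to the initial action.

\section{$q$-Differential operators}

\subsection{Definitions}

Let $\Omega^1$ be the $A$-bimodule with generators $dz_a^\alpha$ and relations
$$
z_b^\beta\,dz_a^\alpha=\sum_{a',b',\alpha',\beta'}
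r_{\beta\alpha}^{\beta'\alpha'}\,r_{ba}^{b'a'}\,
dz_{a'}^{\alpha'}\,z_{b'}^{\beta'} .
$$
The nonzero coefficients are $r_{aa}^{aa}=q^{-1}$, $r_{ba}^{ba}=1$ for $a\ne b$,
and $r_{ba}^{ab}=q^{-1}-q$ for $a<b$. We shall use these relations only in the
case where the sum has a single term:
\begin{equation}\label{easy}
dz_a^\alpha\,z_b^\beta=q^{\delta_{a,b}+\delta_{\alpha,\beta}}\,
z_b^\beta\,dz_a^\alpha\qquad(a\ge b,\ \alpha\ge\beta).
\end{equation}

The following facts are proved in \cite{SV} and \cite[Section 3]{SSV}. The
elements $dz_a^\alpha$ form a basis of $\Omega^1$ as a left $A$-module. The map
$z_a^\alpha\mapsto dz_a^\alpha$ extends to a derivation $d:A\to\Omega^1$.
Finally, the calculus is covariant: $U_q\mathfrak{sl}_{2n}$ acts on $\Omega^1$,
the map $d$ commutes with the action, and the product rules for $K_j,E_j,F_j$
remain valid for $f\in A$, $g\in\Omega^1$. We shall not use the covariance with
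respect to $E_n$.

The $q$-derivatives $\partial_a^\alpha\in\mathrm{End}(A)$ are defined by
$$
df=\sum_{a,\alpha}(\partial_a^\alpha f)\,dz_a^\alpha .
$$
Let $\Upsilon:\mathcal{F}\to\mathrm{End}(A)$ be the algebra homomorphism with
$\Upsilon(z_a^\alpha)=\partial_a^\alpha$. We also need the multiplication
operators
$$
Lf=z_n^nf,\qquad R_a^\alpha f=fz_a^\alpha .
$$

\subsection{Commutation rules for the derivatives}

The first lemma restates the covariance of $d$.

\begin{lemma}\label{symm}
For every $p\in\mathcal{F}$,
\begin{align}
\Upsilon(p)K_j&=K_j\Upsilon(K_jp)&&(\text{all }j),\label{sK}\\
\Upsilon(p)F_n&=F_n\Upsilon(K_n^{-1}p),\label{sFn}\\
\Upsilon(p)E_j&=E_j\Upsilon(p)+K_j\Upsilon(K_jF_jp)&&(j\ne n),\label{sE}\\
\Upsilon(p)F_j&=F_j\Upsilon(K_j^{-1}p)+\Upsilon(E_jK_j^{-1}p)&&(j\ne n).
\label{sF}
\end{align}
\end{lemma}

\begin{proof}
By covariance, with summation over $a$ and $\alpha$,
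\begin{align*}
d(K_jf)&=\textstyle\sum(K_j\partial_a^\alpha f)\,d(K_jz_a^\alpha),\\
d(E_jf)&=\textstyle\sum(E_j\partial_a^\alpha f)\,dz_a^\alpha
 +\sum(K_j\partial_a^\alpha f)\,d(E_jz_a^\alpha),\\
d(F_jf)&=\textstyle\sum(F_j\partial_a^\alpha f)\,d(K_j^{-1}z_a^\alpha)
 +\sum(\partial_a^\alpha f)\,d(F_jz_a^\alpha).
\end{align*}
Compare the coefficients of $dz_a^\alpha$. For $p=z_a^\alpha$ this gives
(\ref{sK}), and also (\ref{sFn}) because $d(F_nz_a^\alpha)=0$. For $j<n$ it
gives
\begin{align*}
\partial_a^\alpha E_j&=E_j\partial_a^\alpha
 +q^{-1/2}\delta_{a,j}\,K_j\partial_{j+1}^\alpha,\\
\partial_a^\alpha F_j&=F_j\Upsilon(K_j^{-1}z_a^\alpha)
 +q^{1/2}\delta_{a,j+1}\,\partial_j^\alpha,
\end{align*}
which are (\ref{sE}) and (\ref{sF}) for $p=z_a^\alpha$. For $j>n$ use rows in
place of columns. The four identities are trivial for $p=1$. They pass from $p$
and $p'$ to $pp'$, since $K_j$ is an automorphism and, by (\ref{leib}), the
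operators $\phi=K_jF_j$ and $\psi=E_jK_j^{-1}$ satisfy
$$
\phi(pp')=\phi(p)\,p'+(K_jp)\,\phi(p'),\qquad
\psi(pp')=\psi(p)\,(K_j^{-1}p')+p\,\psi(p').
$$
\end{proof}

Next we commute the derivatives with multiplication operators. On the left the
convenient entry is $z_n^n$, and on the right it is $z_1^1$. The other right
multiplications are obtained from $R_1^1$ by the brackets
$$
[F,X]_q=FX-q^{-1}XF .
$$

\begin{lemma}\label{mult}
We have
\begin{gather}
\partial_a^\alpha L=L\,\partial_a^\alpha+\delta_{a,n}\delta_{\alpha,n}K_n,
\label{mL}\\
\partial_a^\alpha R_1^1=q^{\delta_{a,1}+\delta_{\alpha,1}}R_1^1\,
\partial_a^\alpha+\delta_{a,1}\delta_{\alpha,1},\label{mR}\\
\begin{aligned}
{}[F_a,R_a^\alpha]_q&=q^{1/2}R_{a+1}^\alpha&&(a<n),\\
[F_{2n-\alpha},R_a^\alpha]_q&=q^{1/2}R_a^{\alpha+1}&&(\alpha<n).
\end{aligned}\label{moveR}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{easy}), $dz_n^n\,f=(K_nf)\,dz_n^n$ for every generator $f$, hence for
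every $f\in A$. Therefore $d(z_n^nf)=z_n^n\,df+(K_nf)\,dz_n^n$, which is
(\ref{mL}). Similarly, (\ref{mR}) follows from
$d(fz_1^1)=df\,z_1^1+f\,dz_1^1$ and (\ref{easy}) with $b=\beta=1$. Finally,
(\ref{leib}) gives
$F_a(fz_a^\alpha)=q^{-1}(F_af)z_a^\alpha+q^{1/2}fz_{a+1}^\alpha$, and likewise
for rows.
\end{proof}

The following fact is from \cite{Shk}. We include a proof for completeness.

\begin{proposition}\label{hom}
The derivatives satisfy the defining relations of $A$. Thus $\Upsilon$ induces
a homomorphism $A\to\mathrm{End}(A)$, and Lemma \ref{symm} holds for $p\in A$.
\end{proposition}

\begin{proof}
Let $N\subset A$ be the common kernel of the operators $\Upsilon(p)$,
$p\in\mathcal{I}$. It contains $1$, and by (\ref{sF}) it is stable under $F_j$
for $j\ne n$. It is enough to show that $N$ is stable under $R_1^1$. Indeed, it
is then stable under all $R_a^\alpha$ by (\ref{moveR}), so $N=A$.

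Let $p$ be one of the elements (\ref{rel}). Move $R_1^1$ to the left in
$\Upsilon(p)R_1^1$ using (\ref{mR}). All monomials of $p$ have the same column
indices and the same row indices, up to order. So we obtain
$q^kR_1^1\Upsilon(p)$ for some $k$, plus first order terms from the monomials
that contain $z_1^1$. If there are such monomials, they form the combination
$$
z_1^1z_b^\beta-q^{w}z_b^\beta z_1^1,\qquad w=\delta_{b,1}+\delta_{\beta,1},
\quad(b,\beta)\ne(1,1),
$$
and the first order terms are $q^w\partial_b^\beta-q^w\partial_b^\beta=0$. Hence
$\Upsilon(p)R_1^1=q^kR_1^1\Upsilon(p)$, as required.
\end{proof}

\subsection{The $q$-wave operator and its minors}

Put
$$
\Box_q=\Upsilon(\qdet)=\sum_{s\in S_n}(-q)^{\inv(s)}
\partial_1^{s(1)}\partial_2^{s(2)}\cdots\partial_n^{s(n)},\qquad
C_a^\alpha=\Upsilon(m_a^\alpha).
$$

\begin{corollary}\label{box}
The operator $\Box_q$ commutes with every $C_a^\alpha$ and with $E_j,F_j,K_j$
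for $j\ne n$. Moreover,
\begin{gather}
\Box_qK_n=q^2K_n\Box_q,\qquad \Box_qF_n=q^{-2}F_n\Box_q,\label{boxKF}\\
\begin{aligned}
{}[F_a,C_a^\alpha]_q&=-q^{-1/2}C_{a+1}^\alpha&&(a<n),\\
[F_{2n-\alpha},C_a^\alpha]_q&=-q^{-1/2}C_a^{\alpha+1}&&(\alpha<n).
\end{aligned}\label{moveC}
\end{gather}
\end{corollary}

\begin{proof}
Since $\qdet$ is central, $\Box_q$ commutes with $C_a^\alpha$. The remaining
statements about $\Box_q$ follow from Lemma \ref{symm} with $p=\qdet$ and
(\ref{detinv}).

Each monomial of $m_a^\alpha$ has one factor from column $a+1$ and none from
column $a$. Hence $K_a^{-1}m_a^\alpha=q\,m_a^\alpha$. The operator $E_a$ moves
that factor to column $a$, which does not change the relative order of the
indices, so $E_am_a^\alpha=q^{-1/2}m_{a+1}^\alpha$. Now (\ref{sF}) reads
$C_a^\alpha F_a=qF_aC_a^\alpha+q^{1/2}C_{a+1}^\alpha$. This is the first line of
(\ref{moveC}). The same argument with rows gives the second.
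\end{proof}

\section{The covariance theorem}

\subsection{Statement}

\begin{theorem}[Shklyarov--Zhang]\label{main}
For every $l\in\mathbb{N}$ and every $\xi\in U_q\mathfrak{sl}_{2n}$,
$$
\Box_q^{\,l}\,\pi_{n-l}(\xi)=\pi_{n+l}(\xi)\,\Box_q^{\,l}.
$$
\end{theorem}

Corollary \ref{box} takes care of all the generators except $E_n$. In
subsection 4.2 we express $\pi_\lambda(E_n)$ through $L$ and $R_n^n$. In
subsection 4.3 we commute $\Box_q$ with these two operators, and in subsection
4.4 we pass to $\Box_q^{\,l}$.

\subsection{The generator $E_n$ as a twisted commutator}

Put $c=-q^{1/2}/(1-q^2)$ and $M=R_n^nK_n$, so that $Mf=(K_nf)z_n^n$.

\begin{lemma}\label{inner}
For every $\lambda$ we have $\pi_\lambda(E_n)=c\,(L-q^{2\lambda}M)$.
\end{lemma}

\begin{proof}
By (\ref{twist}), $\pi_\lambda(E_n)=E_n+c(1-q^{2\lambda})M$, so it suffices to
show that $E_n=c(L-M)$. The operator $T=L-M$ kills $1$ and obeys the same
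product rule as $E_n$, namely $T(fg)=(Tf)g+(K_nf)(Tg)$. It remains to compare
the two on generators. The relations (\ref{rel}) give
$$
Tz_a^\alpha=z_n^nz_a^\alpha
-q^{\delta_{a,n}+\delta_{\alpha,n}}z_a^\alpha z_n^n=(1-q^2)\begin{cases}
q^{-1}z_a^nz_n^\alpha, & a<n\text{ and }\alpha<n,\\
z_n^nz_a^\alpha, & \text{otherwise},\end{cases}
$$
so $c\,Tz_a^\alpha=E_nz_a^\alpha$ by (\ref{noncompact}).
\end{proof}

\subsection{The $q$-wave operator and multiplication}

\begin{proposition}\label{comm}
For all $a$ and $\alpha$,
\begin{align}
\Box_qL&=L\,\Box_q+C_n^nK_n,\label{boxL}\\
\Box_qR_a^\alpha&=q^2R_a^\alpha\,\Box_q+(-q)^{2-a-\alpha}C_a^\alpha .
\label{boxR}
\end{align}
\end{proposition}

\begin{proof}
Consider a monomial $\partial_1^{s(1)}\cdots\partial_n^{s(n)}$ of $\Box_q$. By
(\ref{mL}) it commutes with $L$ unless $s(n)=n$. In that case the commutator is
$\partial_1^{s(1)}\cdots\partial_{n-1}^{s(n-1)}K_n$. Summing over $s$ gives
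(\ref{boxL}).

Now move $R_1^1$ through the same monomial using (\ref{mR}). Column $1$ and row
$1$ occur once each, which produces the factor $q^2$. An extra term appears only
if $s(1)=1$, and it equals $\partial_2^{s(2)}\cdots\partial_n^{s(n)}$. Summing
over $s$ gives (\ref{boxR}) for $a=\alpha=1$.

For the general case put $X_a^\alpha=\Box_qR_a^\alpha-q^2R_a^\alpha\Box_q$.
Since $\Box_q$ commutes with $F_j$ for $j\ne n$, the operators $X_a^\alpha$
satisfy the same recursions (\ref{moveR}) as the $R_a^\alpha$. If
$X_a^\alpha=\kappa\,C_a^\alpha$ for a scalar $\kappa$ and $a<n$, then by
(\ref{moveC})
$$
X_{a+1}^\alpha=q^{-1/2}[F_a,X_a^\alpha]_q=-q^{-1}\kappa\,C_{a+1}^\alpha .
$$
In the same way $X_a^{\alpha+1}=-q^{-1}\kappa\,C_a^{\alpha+1}$ if $\alpha<n$.
Starting from $X_1^1=C_1^1$, we obtain (\ref{boxR}) by induction on $a+\alpha$.
\end{proof}

\subsection{Proof of the theorem}

Let $\lambda\in\mathbb{R}$ be arbitrary. By Corollary \ref{box} and
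(\ref{twist}), we have
$\Box_q^{\,l}\pi_\lambda(\xi)=\pi_{\lambda+2l}(\xi)\Box_q^{\,l}$ for every
generator $\xi$ other than $E_n$.

To treat $E_n$, put $D=C_n^nK_n$. Proposition \ref{comm} with $a=\alpha=n$ and
Corollary \ref{box} give
$$
\Box_qL-L\,\Box_q=D,\qquad \Box_qM-q^4M\,\Box_q=q^{2-2n}D,\qquad
\Box_qD=q^2D\,\Box_q .
$$
Write $[l]=1+q^2+\dots+q^{2l-2}$. Telescoping, we find
\begin{align*}
\Box_q^{\,l}L-L\,\Box_q^{\,l}
&=\sum_{j=0}^{l-1}\Box_q^{\,j}D\,\Box_q^{\,l-1-j}=[l]\,D\,\Box_q^{\,l-1},\\
\Box_q^{\,l}M-q^{4l}M\,\Box_q^{\,l}
&=q^{2-2n}\sum_{j=0}^{l-1}q^{4(l-1-j)}\,\Box_q^{\,j}D\,\Box_q^{\,l-1-j}
=q^{2l-2n}\,[l]\,D\,\Box_q^{\,l-1}.
\end{align*}
Subtract $q^{2\lambda}$ times the second identity from the first and apply Lemma
\ref{inner}. The result is the $q$-analog of (\ref{disk}):
\begin{equation}\label{defect}
\Box_q^{\,l}\,\pi_\lambda(E_n)-\pi_{\lambda+2l}(E_n)\,\Box_q^{\,l}
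=-q^{1/2}\,[l]\;\frac{1-q^{2(\lambda+l-n)}}{1-q^2}\;C_n^nK_n\,\Box_q^{\,l-1}.
\end{equation}
The right-hand side vanishes for $\lambda=n-l$. So $\Box_q^{\,l}$ intertwines
$\pi_{n-l}$ and $\pi_{n+l}$ on all the generators, and hence on all of
$U_q\mathfrak{sl}_{2n}$. \hfill$\blacksquare$

\medskip

{\bf Remark.} The number $n$ enters (\ref{defect}) only through the factor
$q^{2-2n}$ in (\ref{boxR}): it takes $2n-2$ steps to go from $z_1^1$ to $z_n^n$,
and each step contributes $-q^{-1}$. The same factor relates left and right
multiplication by $z_n^n$ under the Haar functional of quantum $SU_n$, by the
modular property due to S.~L.~Woronowicz \cite{W}. That property suggested the
argument, but it is not used in the proof.

\end{document}
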